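\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\hthree}{{\mathbb H}^3}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\| #1 \|}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\begin{document}

\title[Exponentially many fibered faces]
{Exponentially many fibered faces in cyclic covers of an arithmetic
hyperbolic 3-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Dunfield and Ramakrishnan found a closed arithmetic hyperbolic
  3-manifold with covers of arbitrarily large degree $d$ whose Thurston
  norm balls have at least $\exp(0.3 \log d/\log\log d)$ fibered faces.
  Their proof combines automorphic forms, pseudo-Anosov flows and machine
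  computation. We give a short topological proof, which raises the bound
  to $2^d$. Our manifold is tiled by right-angled dodecahedra and is a
  branched cover of the product of a surface and a circle. Its fibrations
  come from tilting the product fibration, and the Riemann--Hurwitz
  formula tells their faces apart. We also observe that the growth can
  never be faster than exponential.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Thurston asked whether every closed hyperbolic 3-manifold has a finite
cover that fibers over the circle, and Agol proved that it does
\cite{Agol2013}. One can go on to ask how many different fibrations such
covers have. The fibrations of a manifold $N$ fall into finitely many
families, indexed by the \emph{fibered faces} of the Thurston norm ball in
$H^1(N;\R)$. Write $\nu(N)$ for the number of these faces. Dunfield and
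Ramakrishnan gave the first closed example in which $\nu$ is unbounded on
finite covers, together with a rate of growth.

\begin{theorem}[{\cite[Theorems 1.2 and 1.4]{DR}}]\label{thm_DR}
  Some closed arithmetic hyperbolic 3-manifold $M$ has a tower of finite
  covers $M_n$, of degrees $d_n \to \infty$, such that for all large $n$
  \[
  \nu(M_n) \geq \exp\left(0.3\,\frac{\log d_n}{\log\log d_n}\right).
  \]
  In particular $\nu(M_n) \to \infty$, and for each $t<1$ there is a
  $c_t>0$ with $\nu(M_n) \geq c_t e^{(\log d_n)^t}$.
\end{theorem}

Their argument produces a class in $H^1(M)$ that is killed by infinitely
many Hecke operators, using complex multiplication, base change and the
Jacquet--Langlands correspondence. A computer calculation shows that such
a class fibers, and Fried's theory of suspension flows separates the faces
of its translates.

We replace all of this by an elementary statement about branched covers.
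Let $\Sigma$ be a closed connected orientable surface. A link in
$\Sigma\times S^1$ is \emph{horizontal} if each of its components lies in
some level $\Sigma\times\{z\}$. A branched cover is \emph{2-branched} over
a link if its local degree is two at all points above the link and one
elsewhere.

\begin{theorem}\label{thm_geom}
  Let $L$ be a horizontal link in $Y=\Sigma\times S^1$, and let $N$ be a
  closed hyperbolic 3-manifold that is 2-branched over $L$. Suppose that
  every component of $L$ is nonzero in $H_1(Y;\R)$, and that $n$ of the
  components are linearly independent there. Then $\nu(N)\geq 2^n$.
\end{theorem}

Applying this to covers of the right-angled dodecahedron gives our main
result, which contains Theorem~\ref{thm_DR}.

\begin{theorem}\label{thm_main}
  There are a closed arithmetic hyperbolic 3-manifold $M$ and an
  epimorphism $\pi_1(M)\to\Z$ such that, for every $n\geq 1$, the
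  associated cyclic cover $M_n$ of degree $n$ has $\nu(M_n)\geq 2^n$.
\end{theorem}

Up to the base of the exponential, this is best possible
(Proposition~\ref{prop_upper}). Our $M$ is not the manifold of \cite{DR}.
The covers built there are also congruence covers, a property which is not
part of Theorem~\ref{thm_DR} and which we do not claim for ours.

\subsection{Outline of the construction}

A fibration of $Y$ that is transverse to $L$ lifts to a fibration of $N$,
and it orients each component of $L$. By tilting the fibration
$Y\to S^1$, we can prescribe the orientations of the $n$ independent
components at will. The Riemann--Hurwitz formula expresses the norm of the
lifted class in terms of the \emph{absolute values} of its periods on $L$.
The norm is linear on the cone over a face, so different orientations give
different faces.

For the example, we view the dodecahedron as a cube and obtain an
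arithmetic manifold that is 2-branched over a horizontal link in
$\Sigma\times S^1$, with $\Sigma$ of genus three. In a suitable $n$-fold
cyclic cover of $\Sigma$, one component of the link has $n$ independent
lifts.

\subsection{Earlier work}

Long and Reid \cite{LongReid} showed that $\nu$ is unbounded on the covers
of any closed fibered arithmetic hyperbolic 3-manifold. Shorter proofs of
this are in \cite[\S9]{DR} and \cite[Theorem 7.1]{Agol2008}. By
\cite[Theorem 7.2]{Agol2008} and \cite{Agol2013}, the same conclusion
holds for all closed hyperbolic 3-manifolds. None of these results comes
with a bound in terms of the degree, and we know of no previous proof of
the bound in Theorem~\ref{thm_DR} other than the original one.

Several of our ingredients are old. Viewing the dodecahedron as a cube,
and lifting a fibration transverse to the branch locus, is Thurston's
proof that the dodecahedral reflection orbifold virtually fibers; see
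\cite{Sullivan}. Agol, Boyer and Zhang \cite[Theorem 1.7]{ABZ} and DeBlois
\cite[\S1]{DeBlois} prove virtual fibering results by making a fibration
transverse to a link that starts out in the fibers, and
Lemma~\ref{lem_tilt} is a version of their device. Thurston norms given by
sums of absolute values occur already in \cite{Thurston}; see also
\cite{Sane}. Finally, Dunfield and Ramakrishnan themselves obtained
exponential growth in a \emph{cusped} example, by choosing one sign for
each link component in a cyclic cover of the Whitehead link complement
\cite[\S8]{DR}. What we add is the observation that branched covers allow
the same free choice of signs in a closed arithmetic manifold, and make
the resulting faces easy to distinguish.

\subsection{Paper outline}

Section~\ref{sec_faces} recalls the facts we need about the Thurston norm
and branched covers. Theorem~\ref{thm_geom} is proved in
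Section~\ref{sec_geom}, and $M$ is built in Section~\ref{sec_base}. In
Section~\ref{sec_main} we deduce Theorems~\ref{thm_main} and \ref{thm_DR},
and then give the upper bound.

\section{Fibered faces and branched covers}\label{sec_faces}

All 3-manifolds below are closed, connected and orientable. Let $N$ be a
hyperbolic one. For $\alpha\in H^1(N;\Z)$, its \emph{Thurston norm}
$\norm{\alpha}$ is the least value of $-\chi(F)$ among embedded oriented
surfaces $F$ that are dual to $\alpha$ and have no sphere components. We
call $\alpha$ \emph{fibered} if it is the class of a fibration
$N\to S^1$. The fiber is allowed to be disconnected.

\begin{theorem}[Thurston \cite{Thurston}]\label{thm_thurston}
  The function $\norm{\cdot}$ extends to a norm on $H^1(N;\R)$ whose unit
  ball is a polytope. If $\alpha$ is fibered with fiber $F$, then
  $\norm{\alpha}=-\chi(F)$, and $\alpha$ lies in the cone over the
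  interior of a top-dimensional face.
\end{theorem}

The faces that arise in this way are the \emph{fibered faces}. A norm is
linear on the cone over each face of its unit ball. Hence fibered classes
$\alpha$ and $\beta$ belong to different fibered faces as soon as
\[
\norm{a\alpha+\beta} < a\norm{\alpha}+\norm{\beta}
\quad\text{for some $a>0$.}
\]
This is the only way in which we will distinguish faces.

\subsection{Branched covers}

Let $L$ be a smooth link in a 3-manifold $Y$. To say that
$\pi\colon N\to Y$ is 2-branched over $L$ means that $\pi$ is a covering
of some finite degree $D$ over $Y\setminus L$, and that near each point of
$\pi^{-1}(L)$ it has the form
\[
\C\times\R\to\C\times\R, \qquad (w,t)\mapsto(w^2,t),
\]
where $L$ is given by $w=0$. Each point of $L$ then has $D/2$ preimages.
We give $N$ a smooth structure in which $\pi$ is a local diffeomorphism
off $\pi^{-1}(L)$ and these local models are smooth. This is harmless,
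since a 3-manifold has only one smooth structure up to diffeomorphism.

\section{The geometric argument}\label{sec_geom}

In this section we prove Theorem~\ref{thm_geom}. Let
$L=K_1\cup\dots\cup K_m$ be a horizontal link in $Y=\Sigma\times S^1$,
with its components oriented arbitrarily. Let $\pi\colon N\to Y$ be
2-branched over $L$, of degree $D$, with $N$ hyperbolic. We call the
oriented circles $\{p\}\times S^1$ \emph{vertical}, and let $c$ be one of
them. We write $\omega(K)$ for the integral of a closed 1-form $\omega$
over a loop $K$.

Call a closed 1-form on $Y$ with integer periods \emph{transverse} if it
is everywhere positive on the vertical direction, and its restriction to
each $K_i$ is nowhere zero.

\begin{lemma}\label{lem_tilt}
  Suppose $\theta\in H^1(Y;\Z)$ has $\theta(K_i)\neq 0$ for all $i$. Then
  there is a transverse form $\omega$ with $\omega(K_i)=\theta(K_i)$ for
  all $i$.
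\end{lemma}

\begin{proof}
  Represent $\theta$ by a closed form $\eta$. As $\eta$ has nonzero
  integral over the circle $K_i$, there is a function $h_i$ on $K_i$ such
  that $\eta|_{K_i}+dh_i$ is nowhere zero. The $K_i$ are disjoint, so the
  $h_i$ extend to a single smooth function $h$ on $Y$. Let $\zeta$ be the
  pullback to $Y$ of the angle form of period one on $S^1$. It is positive
  on the vertical direction, and it restricts to zero on $L$ because $L$
  is horizontal. By compactness, $\omega=\eta+dh+k\zeta$ is as required
  for any large integer $k$.
\end{proof}

\begin{lemma}\label{lem_norm}
  If $\omega$ is transverse, then the class $\pi^*\omega$ is fibered, and
  \[
  \norm{\pi^*\omega} = -D\,\chi(\Sigma)\,\omega(c)
  + \frac{D}{2}\sum_{i=1}^m \abs{\omega(K_i)}.
  \]
\end{lemma}

\begin{proof}
  Integrating $\omega$ gives a submersion $f\colon Y\to\R/\Z$. The map
  $f\circ\pi$ is a submersion off $\pi^{-1}(L)$, where $\pi$ is a local
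  diffeomorphism. It is also a submersion at the points of $\pi^{-1}(L)$,
  since both maps $\pi^{-1}(L)\to L\to\R/\Z$ are local diffeomorphisms. As
  $N$ is closed, $f\circ\pi$ is a fibration. Its fiber is $\pi^{-1}(F)$,
  where $F=f^{-1}(0)$.

  The surface $F$ meets each vertical circle transversely in $\omega(c)$
  points. So it is an $\omega(c)$-sheeted cover of $\Sigma$, and
  $\chi(F)=\chi(\Sigma)\,\omega(c)$. Likewise, $F$ meets $K_i$ in exactly
  $\abs{\omega(K_i)}$ points. Each point of $F\cap L$ has $D/2$ preimages
  in $N$, and the rest of $F$ is covered $D$ times. Therefore
  \[
  \chi\big(\pi^{-1}(F)\big)
  = D\,\chi(F)-\frac{D}{2}\sum_{i=1}^m\abs{\omega(K_i)},
  \]
  and Theorem~\ref{thm_thurston} gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_geom}]
  Number the components so that $K_1,\dots,K_n$ are independent. Given
  signs $s=(s_1,\dots,s_n)\in\{\pm1\}^n$, consider the classes
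  $\theta\in H^1(Y;\R)$ with
  \[
  s_i\,\theta(K_i)>0 \ \text{ for } i\leq n,
  \qquad \theta(K_i)\neq 0 \ \text{ for } i>n.
  \]
  The first conditions define a nonempty open cone, by independence. The
  others remove finitely many hyperplanes from it, since no $K_i$ is zero
  in homology. So some integral class satisfies all the conditions.
  Lemma~\ref{lem_tilt} then gives a transverse form $\omega_s$ whose
  periods on $K_1,\dots,K_n$ have the signs $s$. By Lemma~\ref{lem_norm},
  the $2^n$ classes $\pi^*\omega_s$ are fibered.

  Let $\omega=\omega_s$ and $\omega'=\omega_{s'}$ with $s\neq s'$. For a
  large integer $a$ the form $a\omega+\omega'$ is again transverse: both
  terms are positive on the vertical direction, and the first dominates
  along the compact set $L$. Applying Lemma~\ref{lem_norm} to all three
  forms, we get
  \begin{multline*}
    a\norm{\pi^*\omega}+\norm{\pi^*\omega'}
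    -\norm{a\,\pi^*\omega+\pi^*\omega'} \\
    = \frac{D}{2}\sum_{i=1}^m\Big(\abs{a\omega(K_i)}+\abs{\omega'(K_i)}
    -\abs{a\omega(K_i)+\omega'(K_i)}\Big).
  \end{multline*}
  Every term of the sum is nonnegative, and a term with $s_i\neq s_i'$ is
  positive. So $\pi^*\omega$ and $\pi^*\omega'$ belong to different
  fibered faces.
\end{proof}

\section{The dodecahedral manifold $M$}\label{sec_base}

Here we construct a manifold to which Theorem~\ref{thm_geom} applies.

\begin{proposition}\label{prop_example}
  Let $\Sigma$ have genus three. There is a closed arithmetic hyperbolic
  3-manifold $M$ that is 2-branched over a nonempty horizontal link $L$ in
  $Y=\Sigma\times S^1$, where every component of $L$ is nonzero in
  $H_1(Y;\R)$.
\end{proposition}

Let $P\subset\hthree$ be the regular dodecahedron with right dihedral
angles, and let $W$ be the group generated by the reflections in its
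faces. We will find $M$ as a finite cover of the orbifold
$W\backslash\hthree$.

\subsection{The dodecahedron as a cube}

We start with Thurston's picture \cite{Sullivan}. Put $\Z'=\Z+\frac12$,
and consider the following three families of lines in $\R^3$, parallel to
the $x$-, $y$- and $z$-axes:
\[
\R\times\Z'\times\Z,\qquad \Z\times\R\times\Z',\qquad
\Z'\times\Z\times\R.
\]
These lines are pairwise disjoint, and each family is preserved by the
reflections in the faces of the cube $C=[0,1]^3$. The lines meet $C$ in
six segments, one bisecting each face, and the midpoint of each edge of
$C$ is an endpoint of exactly one segment. This divides $\partial C$ into
twelve pentagons, arranged as the faces of a dodecahedron. Identify $C$
with $P$ by a homeomorphism that takes pentagons to faces.

The torus $T=\R^3/(2\Z)^3$ is tiled by eight reflected copies of $C$, and
hence of $P$. Four copies meet along each edge of a cube, giving total
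angle $2\pi$. Two copies meet along each bisecting segment, giving total
angle $\pi$. Thus $T$ is the underlying space of a hyperbolic orbifold,
whose singular set is the image of our lines and has cone angle $\pi$.
This orbifold is the cover of $W\backslash\hthree$ defined by the
homomorphism $W\to(\Z/2)^3$ that sends the reflection in a pentagon to the
$j$th generator when the pentagon is perpendicular to the $j$th axis.

\subsection{Removing the vertical circles}

Write $T=T^2\times S^1$, with $z$ the coordinate on $S^1$. The singular
set consists of eight horizontal circles, and four vertical circles
$\{p_j\}\times S^1$. Let $\Sigma\to T^2$ be a double cover branched at
$p_1,\dots,p_4$. Then $\chi(\Sigma)=-4$, so $\Sigma$ has genus three. Put
$Y=\Sigma\times S^1$, and let $L$ be the preimage of the horizontal
circles under $Y\to T$. As those circles miss the vertical ones, $L$ is a
horizontal link. Each of its components covers a circle parallel to the
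$x$- or the $y$-axis, so the pullback of $dx+dy$ has nonzero integral over
it. Hence each component is nonzero in $H_1(Y;\R)$.

Pull the hyperbolic metric back from $T$ to $Y$. The cone angle along the
vertical circles doubles to $2\pi$. So $Y$ underlies a hyperbolic orbifold
that finitely covers $W\backslash\hthree$ and is singular exactly along
$L$, with cone angle $\pi$. By Selberg's lemma, its fundamental group has
a torsion-free subgroup of finite index. Let $M$ be the corresponding
closed hyperbolic manifold. Since all the cone angles along $L$ equal
$\pi$, the map $M\to Y$ is 2-branched over $L$. In particular, $M$ is
orientable.

\subsection{Arithmeticity}

It remains to see that $W$ is arithmetic. This is a classical case of
Vinberg's criterion \cite{Vinberg}, and can be checked directly. The group
$W$ has index $120$ in the symmetry group of the tiling of $\hthree$ by
copies of $P$, which is the tetrahedral reflection group $[4,3,5]$. Scale
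the normals to the faces of the tetrahedron, in Minkowski space, to have
squared lengths $1,2,2,2$. With $\tau=2\cos(\pi/5)=(1+\sqrt5)/2$, their
Gram matrix is
\[
G=\begin{pmatrix}
1&-1&0&0\\ -1&2&-1&0\\ 0&-1&2&-\tau\\ 0&0&-\tau&2
\end{pmatrix}.
\]
The four reflections preserve the $\Z[\tau]$-span of the normals, so
$W\subset \mathrm{O}(G,\Z[\tau])$. The leading principal minors of $G$ are
$1,1,1,1-\tau$, and those of its Galois conjugate are $1,1,1,\tau$. So $G$
has signature $(3,1)$ and its conjugate is positive definite. Thus
$\mathrm{O}(G,\Z[\tau])$ is an arithmetic lattice in $\mathrm{O}(3,1)$;
see \cite[Ch.~10]{MR}. The subgroup $W$ is cocompact, so it has finite
index. This proves Proposition~\ref{prop_example}. \qed

\section{Proof of the main theorem}\label{sec_main}

\subsection{Proof of Theorem~\ref{thm_main}}

Take $M$, $Y$ and $L$ from Proposition~\ref{prop_example}, and fix a
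component $\gamma\times\{z\}$ of $L$. The simple closed curve $\gamma$ is
nonzero in homology, so it is a nonseparating curve in some one-holed
torus $H\subset\Sigma$. The complement of $H$ has positive genus, and so
contains a nonseparating curve. Intersection with that curve defines an
epimorphism $\phi\colon\pi_1(\Sigma)\to\Z$ that is trivial on $\pi_1(H)$.

Let $\Sigma_n\to\Sigma$ be the cover corresponding to $\phi^{-1}(n\Z)$,
and let $L_n$ be the preimage of $L$ in $Y_n=\Sigma_n\times S^1$. This is
a horizontal link. Its components are nonzero in $H_1(Y_n;\R)$, because
each one covers a component of $L$. The handle $H$ has $n$ disjoint lifts
to $\Sigma_n$. So each of the $n$ lifts of $\gamma$ has a dual curve that
crosses it once and misses the other lifts. Hence $L_n$ has $n$ components
that are linearly independent in $H_1(Y_n;\R)$.

Now let $\psi$ be the composition
\[
\pi_1(M)\longrightarrow\pi_1(Y)\longrightarrow\pi_1(\Sigma)
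\stackrel{\phi}{\longrightarrow}\Z.
\]
Since $M\to Y$ has nonzero degree, the image of the first map has finite
index. So $\psi$ has image $k\Z$ for some $k\geq1$. Let $M_n$ be the
$n$-fold cyclic cover of $M$ associated to the epimorphism $\psi/k$. Then
$\psi(\pi_1(M_n))=kn\Z\subset n\Z$, and so $M_n\to M\to Y$ lifts to a map
$M_n\to Y_n$. This lift is 2-branched over $L_n$, because $M_n\to M$ and
$Y_n\to Y$ are unbranched. Theorem~\ref{thm_geom} gives
$\nu(M_n)\geq 2^n$. \qed

\subsection{Proof of Theorem~\ref{thm_DR}}

The covers above of degree $d=16,32,64,\dots$ form a tower. For these
degrees $\log\log d\geq1$. So for every $t<1$, both
$\exp(0.3\log d/\log\log d)$ and $e^{(\log d)^t}$ are at most $d$, whereas
$\nu(M_d)\geq 2^d$. As $2^{d-1}\geq d$, the same bounds hold if one counts
antipodal pairs of faces instead. \qed

\subsection{An upper bound}

We finish by showing that the growth in Theorem~\ref{thm_main} has the
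largest possible order. Nothing above depends on this.

\begin{proposition}\label{prop_upper}
  Suppose a closed hyperbolic 3-manifold has a triangulation with $r$
  triangles. Then any cover $N$ of degree $d$ has $\nu(N)\leq 2^{rd+1}$.
\end{proposition}

\begin{proof}
  Given a fibration of $N$, let $e\in H^2(N;\Z)$ be the Euler class of the
  planes tangent to the fibers. On the cone over the corresponding face,
  the norm is $\alpha\mapsto\abs{\langle\alpha\cup e,[N]\rangle}$
  \cite{Thurston}. So $\pm e$ determines an antipodal pair of fibered
  faces. Up to sign, $e$ is also the Euler class of the action of
  $\pi_1(N)$ on the circle at infinity of the fiber group \cite{Morita}.
  The Euler class of an orientation-preserving action on the circle is
  represented by a group cocycle with values in $\{0,1\}$
  \cite[\S6]{Ghys}. Lift the triangulation to $N$ and order its vertices.
  Then one of $\pm e$ is represented by a simplicial cocycle taking the
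  value $0$ or $1$ on each of the $rd$ triangles. There are at most
  $2^{rd}$ such cocycles, and hence at most $2^{rd}$ pairs of fibered
  faces.
\end{proof}

\end{document}
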